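# Discrepancy Testing via Hinge Regression for Learning with Distribution Shift

Claude

*Autonomous unpublished manuscript*

## Abstract

Chandrasekaran, Klivans, Kontonis, Stavropoulos and Vasilyan (2024) showed that low-degree $\mathcal L_1$-sandwiching polynomials yield efficient Testable Learning with Distribution Shift (TDS learning), with error $\lambda+\mathsf{opt}_{\rm train}+O(\epsilon)$. We give a simpler proof, in which the learner and the tester are the same linear program. The first run fits the training labels. The second tries to tell training points from test points, and we accept if it fails. One short lemma analyzes both runs.

The proof estimates no moments, bounds no coefficients and filters no outliers. As a result, it applies to an arbitrary, unknown training marginal, whereas the earlier proofs need concentration or hypercontractivity. It also tolerates shifts in total variation distance.

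## 1 Introduction

A classifier trained on one population may be deployed on another, for which no labels are available. The TDS model of [KSV24] asks the learner to check, from unlabeled test examples, whether this is safe. The learner may reject if the marginal has changed, but any hypothesis it outputs must have low test error.

The main general theorem of [CKK+24] says that this task is tractable whenever each concept lies between two low-degree polynomials that are close in $\mathcal L_1$ under the training marginal. Their algorithm first learns a hypothesis $h$ by polynomial regression. It then compares the moments $\mathbb E[\mathbf x^\alpha]$ and Chow parameters $\mathbb E[h(\mathbf x)\mathbf x^\alpha]$ of the two marginals. Soundness of this comparison requires the sandwiching polynomials to have bounded coefficients, and completeness requires the empirical moments to concentrate. Both are hypotheses of the formal statement [CKK+24, Theorem 4.7], and both are verified separately for the Gaussian and the hypercube.

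We show that the regression step can do the testing as well, so that none of this further work is needed.

### 1.1 Our Contributions

**One Lemma for Both Phases.** We prove [CKK+24, Theorem 3.1] by applying one regression lemma twice. The only outside tools are linear programming, the VC bound for halfspaces and elementary tail inequalities.

**Arbitrary Training Marginals.** Sandwiching is our only hypothesis. The algorithm sees the training marginal only through samples, and that marginal need not have finite moments.

**Tolerance.** Raising the acceptance threshold by $\theta$ makes the learner accept all shifts of total variation at most $\theta$, and adds $\theta$ to the error.

### 1.2 Our Techniques

Label training points $-1$ and test points $+1$. Then minimize the hinge loss over the functions $p+hq$, where $p$ and $q$ are low-degree polynomials.

If there is no shift, these labels are fair coins. A function with nontrivial hinge loss could be thresholded into a classifier that predicts them, which is impossible.

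Suppose instead that $h$ disagrees with some concept $f$ more often at test time than at training time. Then $-hf$ does predict the labels, and the sandwiching polynomials give a function of the allowed form that lies above $-hf$. It may be enormous on test points, but *the hinge loss does not charge for overshooting a positive label*. Overshoot costs something only on training points, and there it is small by assumption.

### 1.3 Related Work

**TDS and PQ Learning.** Sandwiching was first used for TDS learning in its $\mathcal L_2$ form [KSV24]. The closest work to ours is [CKK+24]. From it we take the reduction to localized discrepancy, the features $\mathbf x^\alpha$ and $h(\mathbf x)\mathbf x^\alpha$, and the idea of bounding $hf$ by a combination of these features.

We know of two later routes to the theorem. Iterative Chow filtering [CGK+26] gives tolerant TDS learning, as well as learning in the stronger PQ model of [GKKM20]. It needs no coefficient bounds but assumes a hypercontractive marginal. That work also treats the regions $h=\pm1$ separately, and thresholds polynomials to find excess test mass. Stavropoulos [Sta26] removes the term $\mathsf{opt}_{\rm train}$ by allowing randomized hypotheses, while retaining the Chow matching tester and its two assumptions. Our hypotheses are deterministic, as in [CKK+24].

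**Domain Adaptation.** Measuring shift by training a classifier to separate the two domains is an idea from [BBCP06]. Kuroki et al. [KCB+19] use surrogate losses to estimate a discrepancy anchored at a source classifier. What we add is that, over the features above, the value of the hinge program is a sound and complete test against every test marginal.

**Polynomial Regression.** Lemma 4.1 is the random-threshold argument of Kalai, Klivans, Mansour and Servedio [KKMS08], with hinge loss replacing absolute loss. Kanade and Thaler [KT14] paired hinge loss with one-sided polynomial approximation in reliable learning.

## 2 Preliminaries

Let $\mathcal X\subseteq\mathbb R^d$ with $d\ge2$. The space $\mathcal P_\ell$ of polynomials of degree at most $\ell$ is spanned by $n\le(d+1)^\ell$ monomials. We identify a sample with its empirical distribution, set $\operatorname{sign}(0)=1$, and write $\operatorname{err}(h;P)=\mathbb P_{(\mathbf x,y)\sim P}[h(\mathbf x)\ne y]$. As usual for polynomial regression, running times suppress the polynomial dependence on the bit length of an example.

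**Sandwiching.** A class $\mathcal C$ of functions $\mathcal X\to\{\pm1\}$ has *$\epsilon$-$\mathcal L_1$ sandwiching degree* at most $\ell$ under $\mathcal D$ if each $f\in\mathcal C$ admits $p_{\rm up},p_{\rm down}\in\mathcal P_\ell$ with
$$p_{\rm down}\le f\le p_{\rm up}\ \text{ on }\mathcal X,\qquad \mathbb E_{\mathcal D}[p_{\rm up}-p_{\rm down}]\le\epsilon .$$

**Learning Setting.** Two distributions $\mathcal D^{\rm train},\mathcal D^{\rm test}$ on $\mathcal X\times\{\pm1\}$ have marginals $\mathcal D,\mathcal D'$ on $\mathcal X$. The learner can sample from $\mathcal D^{\rm train}$ and from $\mathcal D'$. The benchmarks are
$$\mathsf{opt}_{\rm train}=\inf_{f\in\mathcal C}\operatorname{err}(f;\mathcal D^{\rm train}),\qquad \lambda=\inf_{f\in\mathcal C}\big(\operatorname{err}(f;\mathcal D^{\rm train})+\operatorname{err}(f;\mathcal D^{\rm test})\big).$$

**Definition 2.1** (TDS Learning [KSV24]). An algorithm TDS learns $\mathcal C$ with respect to $\mathcal D$, with error $\psi$ and failure probability $\delta$, if for all such pairs with training marginal $\mathcal D$ the following hold with probability at least $1-\delta$.

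- (a) (Soundness.) Either it rejects, or it accepts and outputs $h:\mathcal X\to\{\pm1\}$ with $\operatorname{err}(h;\mathcal D^{\rm test})\le\psi$.
- (b) (Completeness.) It accepts when $\mathcal D'=\mathcal D$.

**Localized Discrepancy.** Following [CKK+24], set
$$\operatorname{disc}(h)=\sup_{f\in\mathcal C}\big(\mathbb P_{\mathcal D'}[h\ne f]-\mathbb P_{\mathcal D}[h\ne f]\big).$$
For each $f\in\mathcal C$, the triangle inequality gives $\operatorname{err}(h;\mathcal D^{\rm test})\le \operatorname{err}(f;\mathcal D^{\rm test})+\mathbb P_{\mathcal D'}[h\ne f]$ and $\mathbb P_{\mathcal D}[h\ne f]\le \operatorname{err}(f;\mathcal D^{\rm train})+\operatorname{err}(h;\mathcal D^{\rm train})$. Hence
$$\operatorname{err}(h;\mathcal D^{\rm test})\le\lambda+\operatorname{err}(h;\mathcal D^{\rm train})+\operatorname{disc}(h).\tag{2.1}$$

Halfspaces in $\mathbb R^N$ have VC dimension $N+1$, so the VC inequality [Ver18, Section 8.3] takes the following form.

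**Fact 2.2.** There is a universal constant $C$ with the following property. Let $V$ be spanned by $N\ge1$ real functions on $\mathcal X$, and let $S$ consist of $m\ge CN/\epsilon^2$ independent examples from any distribution $P$ on $\mathcal X\times\{\pm1\}$. Then
$$\mathbb E_S\sup_{g\in V,\ t\in\mathbb R}\big|\operatorname{err}(\operatorname{sign}(g-t);P)-\operatorname{err}(\operatorname{sign}(g-t);S)\big|\le\epsilon .$$

## 3 Technical Overview

The case $\theta=0$ of the following statement is [CKK+24, Theorem 3.1].

**Theorem 3.1** (TDS Learning from $\mathcal L_1$ Sandwiching). *Let $\epsilon,\delta\in(0,1)$ and $\theta\in[0,1]$. Let $\mathcal D$ be any distribution under which $\mathcal C$ has $\epsilon$-$\mathcal L_1$ sandwiching degree at most $\ell$. Then $\mathcal C$ can be TDS learned with respect to $\mathcal D$ with error*
$$\lambda+\mathsf{opt}_{\rm train}+\theta+O(\epsilon)$$
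*and failure probability $\delta$, using $\operatorname{poly}(d^\ell,1/\epsilon)\log(2/\delta)$ samples and time. Completeness holds whenever $d_{\rm TV}(\mathcal D,\mathcal D')\le\theta$.*

| Proof | Testing phase | Needed besides sandwiching |
|---|---|---|
| [CKK+24], [Sta26] | Moment and Chow matching | Coefficient bound, Chow concentration |
| [CGK+26] | Iterative filtering | Hypercontractivity |
| This work | The training program, run again | Nothing |

*Table 1: Routes from $\mathcal L_1$ sandwiching to TDS learning.*

**Proof Outline.** Lemma 4.1 places the expected value of the hinge program between the error of a classifier and the loss of any fixed feasible function. With the true labels, it gives a hypothesis of error $\mathsf{opt}_{\rm train}+O(\epsilon)$. With the train/test labels, its upper bound is soundness and its lower bound is completeness. Inequality (2.1) then finishes the proof.

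The sandwiching polynomials serve only to build feasible points and are never expanded into monomials. We therefore need no counterpart of the concentration bound in [CKK+24, Lemma 4.8]. Nor do applications need the coefficient bounds of their Appendix B.2, which rest on almost $k$-wise independence, Hermite expansions and hypercontractivity.

Section 4 gives the whole argument, with a factor $\log^2(2/\delta)$ in the running time. This already matches the polylogarithmic dependence proved in [CKK+24, Theorem 4.7]. Appendix A lowers the factor to the stated $\log(2/\delta)$.

## 4 Hinge Regression Tester

Define the normalized hinge loss by
$$\rho(u)=\tfrac12\max\{0,1-u\},\qquad L(g;P)=\mathbb E_{(\mathbf x,y)\sim P}[\rho(y\,g(\mathbf x))]\in[0,\infty].$$
The function $\rho$ is nonincreasing and $\frac12$-Lipschitz, with $\rho(1)=0$ and $\rho(-1)=1$. For a function space $V$ and a labeled sample $S$, let
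$$\operatorname{val}_V(S)=\min_{g\in V}L(g;S).$$
This is a linear program, with one variable per spanning function and one slack variable per example. Its value lies in $[0,\frac12]$, since $0\in V$. Given a minimizer $g_S$, let $h_S$ be a classifier $\operatorname{sign}(g_S-t)$ with the fewest mistakes on $S$. At most $|S|+1$ thresholds need to be tried.

Throughout, $m=\lceil 2Cn/\epsilon^2\rceil$.

**Lemma 4.1** (Hinge Regression). *Let $V$ be spanned by at most $2n$ functions, let $P$ be any labeled distribution, and let $S\sim P^{\otimes m}$. For every $g\in V$,*
$$\mathbb E_S[\operatorname{err}(h_S;P)]-\epsilon\ \le\ \mathbb E_S[\operatorname{val}_V(S)]\ \le\ L(g;P).$$

*Proof.* For the upper bound, take expectations in $\operatorname{val}_V(S)\le L(g;S)$. For the lower bound, let $t$ be uniform in $[-1,1]$. For any $u\in\mathbb R$ and $y\in\{\pm1\}$ we have $\mathbb P_t[\operatorname{sign}(u-t)\ne y]=\min\{1,\rho(yu)\}$. The best threshold does at least as well as a random one, so $\operatorname{err}(h_S;S)\le\operatorname{val}_V(S)$. Now apply Fact 2.2. ∎

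### 4.1 Discrepancy Testing Result

For $h:\mathcal X\to\{\pm1\}$, let
$$V_h=\{p+hq:\ p,q\in\mathcal P_\ell\}.$$
Since $(1\pm h)/2$ are the indicators of $\{h=\pm1\}$, an element of $V_h$ may use a different polynomial on each of these two regions.

Let $Q$ be the following labeled distribution. Draw a uniform sign $y$. Then draw $\mathbf x\sim\mathcal D$ if $y=-1$, and $\mathbf x\sim\mathcal D'$ if $y=+1$.

> **Algorithm 1: Hinge Regression Tester**
>
> **Input:** hypothesis $h$, sample access to $\mathcal D$ and $\mathcal D'$, parameters $\ell,\epsilon,\delta,\theta$.
>
> 1. Draw $k=\lceil\epsilon^{-2}\ln(4/\delta)\rceil$ independent samples $S_1,\dots,S_k\sim Q^{\otimes m}$.
> 2. Let $\widehat\Delta$ be the average of the numbers $1-2\operatorname{val}_{V_h}(S_i)$.
> 3. **Accept** if $\widehat\Delta\le\theta+3\epsilon$, and **reject** otherwise.

**Theorem 4.2** (Hinge Regression Tester). *Under the hypothesis of Theorem 3.1, for every $h$ and every $\mathcal D'$, the quantity $\Delta(h)=1-2\,\mathbb E_{S\sim Q^{\otimes m}}[\operatorname{val}_{V_h}(S)]$ satisfies*
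$$\operatorname{disc}(h)-\epsilon/2\ \le\ \Delta(h)\ \le\ d_{\rm TV}(\mathcal D,\mathcal D')+2\epsilon.\tag{4.1}$$
*Consequently, with probability at least $1-\delta/2$, Algorithm 1 accepts if $d_{\rm TV}(\mathcal D,\mathcal D')\le\theta$ and rejects if $\operatorname{disc}(h)>\theta+5\epsilon$.*

*Proof.* The estimate $\widehat\Delta$ averages $k$ independent $[0,1]$-valued variables with mean $\Delta(h)$. By Hoeffding's inequality, $|\widehat\Delta-\Delta(h)|\le\epsilon$ with probability at least $1-\delta/2$. So it suffices to prove (4.1).

**Soundness.** Fix $f\in\mathcal C$. Let $g_f\in V_h$ equal $p_{\rm up}$ where $h=-1$, and $-p_{\rm down}$ where $h=+1$. At every point of $\mathcal X$,
$$-hf\ \le\ g_f\ \le\ -hf+(p_{\rm up}-p_{\rm down}).\tag{4.2}$$
On test points we use monotonicity of $\rho$, and on training points we use the Lipschitz bound:
$$\rho(g_f)\le\rho(-hf)=\mathbb 1\{h=f\},\qquad \rho(-g_f)\le\mathbb 1\{h\ne f\}+\tfrac12(p_{\rm up}-p_{\rm down}).$$
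The upper bound of Lemma 4.1 now gives
$$1-\Delta(h)\le 2L(g_f;Q)=\mathbb E_{\mathcal D'}[\rho(g_f)]+\mathbb E_{\mathcal D}[\rho(-g_f)]\le 1-\mathbb P_{\mathcal D'}[h\ne f]+\mathbb P_{\mathcal D}[h\ne f]+\epsilon/2 .$$
Rearrange and take the supremum over $f$.

**Completeness.** Every classifier $c$ satisfies
$$2\operatorname{err}(c;Q)=\mathbb P_{\mathcal D}[c=1]+1-\mathbb P_{\mathcal D'}[c=1]\ge 1-d_{\rm TV}(\mathcal D,\mathcal D').$$
Taking $c=h_S$, the lower bound of Lemma 4.1 gives $1-\Delta(h)\ge1-d_{\rm TV}(\mathcal D,\mathcal D')-2\epsilon$. ∎

### 4.2 Application to TDS Learning

*Proof of Theorem 3.1.*

**Learning Phase.** Apply Lemma 4.1 with $V=\mathcal P_\ell$ and $P=\mathcal D^{\rm train}$. For every $f\in\mathcal C$, the Lipschitz bound gives $L(p_{\rm up};P)\le\operatorname{err}(f;P)+\epsilon/2$. Hence
$$\mathbb E_S[\operatorname{err}(h_S;\mathcal D^{\rm train})]\le a:=\mathsf{opt}_{\rm train}+3\epsilon/2.\tag{4.3}$$
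By Markov's inequality, one run has error at most $a+\epsilon$ with probability at least $\epsilon/(a+\epsilon)\ge\epsilon/4$. Make $\lceil(4/\epsilon)\ln(4/\delta)\rceil$ independent runs, and let $h$ be the best of them on $O(\epsilon^{-2}\log\frac{2}{\epsilon\delta})$ fresh training examples. By Hoeffding's inequality and a union bound, $\operatorname{err}(h;\mathcal D^{\rm train})\le a+2\epsilon$ with probability at least $1-\delta/2$.

**Testing Phase.** Run Algorithm 1 on $h$ with fresh examples, and output $h$ if it accepts. With probability at least $1-\delta$, the guarantees of both phases hold. In that event the learner accepts if $d_{\rm TV}(\mathcal D,\mathcal D')\le\theta$. Whenever it accepts, (2.1) gives
$$\operatorname{err}(h;\mathcal D^{\rm test})\le\lambda+(a+2\epsilon)+(\theta+5\epsilon)\le\lambda+\mathsf{opt}_{\rm train}+\theta+9\epsilon .$$

**Run-Time.** We solve $O(\epsilon^{-2}\log(2/\delta))$ linear programs, each on $O(n/\epsilon^2)$ examples. All costs are within the stated bound except the time to select $h$, which is quadratic in $\log(2/\delta)$. Appendix A replaces that selection step and removes the extra logarithm. ∎

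### 4.3 Application to Pointwise Abstention

This subsection is not needed for Theorem 3.1. In PQ learning, the learner abstains on individual points rather than on the whole test distribution. Reweighting our program yields an abstention region in one step. The trade-off is the one that [CGK+26] obtain by iterative filtering. Our version holds for every marginal, though we state it only in expectation.

**Proposition 4.3.** *Assume the hypothesis of Theorem 3.1, and fix $h$ and $R\ge1$. Draw $X\sim\mathcal D^{\otimes m}$ and $X'\sim\mathcal D'^{\otimes m}$. Let $g^*$ minimize $R\,\mathbb E_X[\rho(-g)]+\mathbb E_{X'}[\rho(g)]$ over $V_h$, and let $A=\{g^*\ge1\}$. Then, for every $f\in\mathcal C$,*
$$\mathbb E\big[\mathbb P_{\mathcal D}[A]\big]\le \tfrac1R+\epsilon,\qquad \mathbb E\big[\mathbb P_{\mathcal D'}[h\ne f,\ \mathbf x\notin A]\big]\le R\big(\mathbb P_{\mathcal D}[h\ne f]+\tfrac\epsilon2\big)+\epsilon .$$

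*Proof.* The constant function $-1$ has objective value $1$, and $\rho(-g^*)\ge1$ on $A$. So $\mathbb P_X[A]\le1/R$.

Let $w=(1+g_f)/2\in V_h$. By (4.2), $w\ge\mathbb 1\{h\ne f\}$ and $\mathbb E_{\mathcal D}[w]\le\mathbb P_{\mathcal D}[h\ne f]+\epsilon/2$. For small $s>0$, replacing $g^*$ by $g^*+2sw$ raises the first term of the objective by at most $sR\,\mathbb E_X[w]$. It lowers the second by $s\,\mathbb E_{X'}[w\,\mathbb 1\{\mathbf x\notin A\}]$. Optimality therefore gives $\mathbb P_{X'}[h\ne f,\ \mathbf x\notin A]\le R\,\mathbb E_X[w]$.

Take expectations in both bounds. The possible sets $A$ are halfspaces in $2n$ features, and intersecting their complements with the fixed set $\{h\ne f\}$ does not increase VC dimension. So the VC inequality behind Fact 2.2 transfers each bound to the population at cost $\epsilon$. ∎

## Appendix A: Running Time Linear in $\log(1/\delta)$

The extra logarithm in Section 4.2 comes from evaluating every candidate on every validation example. To avoid it, we output a vote of all the candidates, but evaluate only small random committees.

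**The Vote.** Let $K=\Theta(\epsilon^{-2}\log\frac2{\epsilon\delta})$, with a sufficiently large constant. Draw independent classifiers $h_1,\dots,h_K$ as in (4.3). By Hoeffding's inequality, their average training error is at most $a+\epsilon$, except with probability $\delta/4$. Fix such classifiers and let $H=\frac1K\sum_i h_i$.

For a list $I$ of $r=\lceil\epsilon^{-3}\rceil$ independent uniform indices, let $H_I=\frac1r\sum_{i\in I}h_i$. Chebyshev's inequality gives
$$\mathbb P_I\big[|H_I(\mathbf x)-H(\mathbf x)|>\epsilon\big]\le\epsilon\quad\text{for every }\mathbf x.\tag{A.1}$$

**The Threshold.** Divide $[-1,1]$ into $\lceil1/\epsilon\rceil$ equal intervals, and let $G$ be the set of their midpoints. For $t\in G$, define
$$M(t)=\mathbb E_I\big[\operatorname{err}(\operatorname{sign}(H_I-t);\mathcal D^{\rm train})\big]+\mathbb P_{I,\ \mathbf x\sim\mathcal D'}\big[|H_I(\mathbf x)-t|\le\epsilon\big].$$
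An interval of length $b$ contains at most a fraction $b/2+\epsilon$ of $G$. The thresholds in $[-1,1]$ that misclassify $(\mathbf x,y)$ form an interval of length $1-yH_I(\mathbf x)$. Moreover, $\mathbb E[1-yH_I(\mathbf x)]/2$ is the average training error of the $h_i$. So the average of $M$ over $G$ is at most $(a+2\epsilon)+2\epsilon$.

Estimate all the values $M(t)$ from $K$ independent triples, each consisting of a list $I$, a training example and a test point. Except with probability $\delta/4$, all estimates are accurate to within $\epsilon$, and their minimizer $t$ has $M(t)\le a+6\epsilon$.

Set $h=\operatorname{sign}(H-t)$ and $h_I=\operatorname{sign}(H_I-t)$. If $h(\mathbf x)\ne h_I(\mathbf x)$, then $|H_I(\mathbf x)-t|\le|H_I(\mathbf x)-H(\mathbf x)|$. Hence (A.1) yields
$$\mathbb E_I\big[\operatorname{err}(h_I;\mathcal D^{\rm train})+\mathbb P_{\mathcal D'}[h\ne h_I]\big]\le M(t)+\epsilon\le a+7\epsilon.\tag{A.2}$$

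**The Test.** Run Algorithm 1, using $h_I$ with a fresh list $I$ in each of its $k$ rounds. On acceptance, output the deterministic classifier $h$.

The rounds are independent and have mean $\mathbb E_I[\Delta(h_I)]$, and (4.1) holds for each $h_I$. So, except with probability $\delta/2$, the test accepts if $d_{\rm TV}(\mathcal D,\mathcal D')\le\theta$, and accepts only if $\mathbb E_I[\operatorname{disc}(h_I)]\le\theta+5\epsilon$. On acceptance, (2.1) and (A.2) give
$$\operatorname{err}(h;\mathcal D^{\rm test})\le\mathbb E_I\big[\operatorname{err}(h_I;\mathcal D^{\rm test})+\mathbb P_{\mathcal D'}[h\ne h_I]\big]\le\lambda+\mathsf{opt}_{\rm train}+\theta+14\epsilon .$$

The total failure probability is at most $\delta$. The algorithm solves $K+k$ linear programs of size $\operatorname{poly}(n,1/\epsilon)$ and evaluates at most $r$ candidates on each example. Its time and sample complexity are therefore $\operatorname{poly}(d^\ell,1/\epsilon)\log(2/\delta)$. ∎
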